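\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{que}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\title[Linear response on the whole parameter range]{Linear response for Bernoulli convolutions on the whole parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu_\la$ be the Bernoulli convolution, $d(\la)$ its similarity dimension, and $h_\phi(\la)=\int\phi\,d\mu_\la$ the response of an $\alpha$-H\"older observable. Fu proved that $h_\phi$ is absolutely continuous on compact subintervals of $(2^{-1/2},1)$ when $\alpha$ is close enough to $1$. We extend this to $(0,1)$, including the range where $\mu_\la$ is singular. For $\la\le2^{-1/2}$ it suffices that $\alpha+d(\la)/4>1$, and near $\la=1$ any prescribed $\alpha>0$ suffices. Where $\la<1/2$ and $\alpha+d(\la)/2<1$, the generic response is almost nowhere differentiable. We also settle the problem at each fixed parameter: all $\alpha$-H\"older observables have a response differentiable at $\la$ if and only if $\mu_\la$ has a density in $W^{1-\alpha,1}$.
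\end{abstract}

\maketitle

\section{Introduction}

Give $\Omega=\{-1,1\}^{\{0,1,2,\dots\}}$ the fair product measure $\PP$, and put
\[
X_\om(\la)=\sum_{k\ge0}\om_k\la^k,\qquad d(\la)=\frac{\log2}{-\log\la},\qquad 0<\la<1.
\]
The distribution $\mu_\la$ of $X_\om(\la)$ is the \emph{Bernoulli convolution}. It is singular for $\la<1/2$. For almost every $\la>1/2$ it has a density in $L^2$ \cite{So}, and even in $H^s$ for some $s>0$ \cite{PS}. See \cite{PSS} for the classical theory.

The \emph{linear response problem} concerns the regularity of
\[
h_\phi(\la)=\int\phi\,d\mu_\la .
\]
For continuously differentiable $\phi$, differentiation under the expectation gives
\begin{equation}\label{eq:rho}
h_\phi'(\la)=\int\phi'\,d\rho_\la,\qquad \rho_\la(A):=\E\big[X_\om'(\la)\one_A(X_\om(\la))\big].
\end{equation}
Kloeckner \cite{Kl} and Alves and Bahsoun \cite{AB} differentiate $\la\mapsto\mu_\la$ in Wasserstein spaces and in duals of spaces of smooth functions, respectively.

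The study of observables in the space $C^\alpha$ of bounded $\alpha$-H\"older functions, $0<\alpha<1$, was begun by Fu \cite{Fu}, who proved three results.
\begin{enumerate}[(F1)]
\item On $(2^{-1/2}+\eps,1-\eps)$, the function $h_\phi$ is absolutely continuous for all $\phi\in C^\alpha$, provided $\alpha>1-\gamma(\eps)$ for some $\gamma(\eps)>0$.
\item If $\dim\mu_\la<1$, then $h_\phi$ fails to be differentiable at $\la$ for generic $\phi\in C^\alpha$.
\item For a Weierstrass function of exponent $\alpha$, the response passes from a.e.\ non-differentiable to a.e.\ differentiable at $\alpha+d(\la)=1$.
\end{enumerate}
Here and below, \emph{generic} means outside a meagre set.

The proof of (F1) relies on the smoothness of the density of $\mu_\la$. Our main result shows that no density is needed. To state it, define
\begin{equation}\label{eq:ell}
\ell(\la)=\sup\Big\{\beta\ge0:\ \sup_{t\in\R^L}\int_0^1\prod_{j=0}^{L-1}|\cos(t_j+\la^{-j}y)|\,dy=O(\la^{\beta L})\text{ as }L\to\infty\Big\}.
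\end{equation}
This is a variant, with arbitrary phases, of the Fourier $\ell^1$-dimension used in \cite{BY}.

\begin{thm}\label{thm:main}
Let $0<\alpha<1$, and let $\phi$ belong to $C^\alpha$ or to the Sobolev space $H^\alpha(\R)$. Then $h_\phi$ is absolutely continuous, with square integrable derivative, on a neighborhood of every $\la\in(0,1)$ such that
\[
\alpha+\tfrac12\ell(\la)>1 .
\]
This condition holds
\begin{enumerate}[\rm(a)]
\item for every $\la\le2^{-1/2}$ with $\alpha+\frac14d(\la)>1$;
\item for every $\la>1/2$, if $\alpha\ge3/4$;
\item for almost every $\la>2^{-1/2}$, if $\alpha>1/2$.
\end{enumerate}
Moreover, $\frac12\ell(\la)/d(\la)\to\frac12\log_2\frac\pi2=0.3257\ldots$ as $\la\to0$.
\end{thm}

Thus (F1) holds on $(\eps,1-\eps)$ for every $\eps<1/2$, with $\gamma=d(\eps)/4$. For comparison, Fu's Sobolev criterion \cite[Theorem 1.4]{Fu} says nothing about H\"older observables for $\la<1/2$. Combined with \cite{PS}, it gives the sufficient condition $\alpha+\frac12(d(\la)-1)>1$ on $(1/2,0.668)$, which is more restrictive than (a).

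Close to $\la=1$, arbitrarily small exponents are allowed.

\begin{thm}\label{thm:near1}
For every $\alpha\in(0,1)$ there is $\la_\alpha<1$ such that $h_\phi$ is locally absolutely continuous on $(\la_\alpha,1)$ for all $\phi\in C^\alpha$.
\end{thm}

After proving (F2), Fu asks for a sharper description of when linear response holds. The next theorem gives an exact one, at every parameter and every exponent.

\begin{thm}\label{thm:point}
Let $\la,\alpha\in(0,1)$. If $\mu_\la$ has a density in the fractional Sobolev space $W^{1-\alpha,1}(\R)$, then $h_\phi$ is differentiable at $\la$ for every $\phi\in C^\alpha$. Otherwise $h_\phi$ is not differentiable at $\la$ for generic $\phi\in C^\alpha$. The same holds with $C^\alpha$ replaced by the space of bounded Lipschitz functions and $W^{1-\alpha,1}$ by $L^1$.
\end{thm}

This contains (F2). The Lipschitz case identifies linear response with absolute continuity of $\mu_\la$, for which see the recent criteria in \cite{OAI,CFMZ1}.

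A density in $W^{s,1}$ with $s>0$ has power Fourier decay. Kahane observed that $\mu_\la$ has no such decay when $1/\la$ is a Salem number; see \cite[Section 5]{PSS}. So H\"older linear response fails generically at the reciprocal of \emph{every} Salem number. To get this from (F2) one would need a dimension drop, which was proved for quartic Salem numbers in \cite{CFMZ2}.

Our last result limits how far Theorem \ref{thm:main} can be improved.

\begin{thm}\label{thm:nondiff}
Let $0<\alpha<1$. For generic $\phi\in C^\alpha$, we have
\[
\limsup_{t\to0}\frac{|h_\phi(\la+t)-h_\phi(\la)|}{|t|}=\infty
\]
at almost every $\la<1/2$ with $\alpha+\frac12d(\la)<1$.
\end{thm}

In particular, the Weierstrass threshold in (F3) is not the threshold for the class $C^\alpha$. Throughout $(0,1/2)$, the critical value of $1-\alpha$ lies between $d(\la)/4$ and $d(\la)/2$. We have not determined it exactly. The present method cannot close the gap, because $\ell(\la)\le d(\la)\log_2\frac\pi2$.

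\begin{que}
If $\la<1/2$ and $\alpha+\frac12d(\la)>1$, is $h_\phi$ absolutely continuous near $\la$ for every $\phi\in C^\alpha$?
\end{que}

\subsection{Methods and their sources}
The map $\phi\mapsto h_\phi$ averages the compositions $\phi\circ X_\om$, and we show that this average is smoothing. At frequency $R$ we linearize at scale $R^{-1/2}$. The early digits then act by a change of variables, and the late digits contribute a product of cosines. This splitting goes back to Kaufman's work on nonlinear images of Bernoulli convolutions \cite{Kau}; see also \cite{MS,BY}.

A Schur test reduces the problem to averaging the cosine product over the early digits. We estimate one block of such an average for almost every dilation. This step adapts the strategy of Hochman \cite{Ho} and Shmerkin \cite{Sh}, with a second moment argument in place of their inverse theorems. Related uses of submultiplicativity appear in \cite{NPS,DJ}. Finally, the factor $k$ in $X'_\om(\la)=\sum k\om_k\la^{k-1}$ makes the dilation drift from block to block. This is why an estimate for almost every dilation gives a result at every parameter.

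Theorem \ref{thm:near1} uses the Erd\H os--Kahane argument \cite{Er,Kah}. Theorem \ref{thm:nondiff} uses Gaussian observables. We believe that such observables appeared in an earlier version of \cite{Fu}, and claim no novelty for that idea.

\medskip
The cosine products are treated in \S\ref{sec:cos}, and Theorem \ref{thm:main} is proved in \S\ref{sec:ac}. Theorems \ref{thm:point}, \ref{thm:near1} and \ref{thm:nondiff} are proved in \S\ref{sec:point}, \S\ref{sec:near1} and \S\ref{sec:nondiff}.

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when $A\lesssim B\lesssim A$. The first $p$ digits of $\om$ form the word $\om|p$. For a word $w$ of length $p$ we put $X_w(\la)=\sum_{k<p}w_k\la^k$, and $w\om$ denotes concatenation. Fourier transforms are normalized so that $\hat\mu_\la(\xi)=\prod_{k\ge0}\cos(\la^k\xi)$.

\section{Averages of Cosine Products}\label{sec:cos}

The goal of this section is Proposition \ref{prop:drift}. We estimate $\ell(\la)$ in \S\ref{sub:ell}, treat one block of digits in \S\ref{sub:block}, and chain the blocks in \S\ref{sub:drift}.

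\subsection{The exponent $\ell$}\label{sub:ell}
The correlation dimension $\dim_2\nu$ is the supremum of the $\beta$ for which $(\nu\times\nu)\{|x-y|\le r\}=O(r^\beta)$. It is $1$ if $\nu$ has an $L^2$ density. For $\la\le1/2$ the open set condition gives $\dim_2\mu_\la=d(\la)$.

\begin{lm}\label{lem:ell}
{\rm(i)} We have $\dim_2\mu_{\la^2}\le\ell(\la)\le1$, and $\ell(\la)\ge\ell(\la^p)$ for every integer $p\ge1$.

{\rm(ii)} The ratio $\ell(\la)/d(\la)$ is at most $\log_2\frac\pi2$, and tends to this value as $\la\to0$.
\end{lm}

\begin{proof}
(i) Taking $t=0$ and $y\le\la^L$ in \eqref{eq:ell} gives $\ell\le1$. Keeping only the factors with $p\mid j$ gives $\ell(\la)\ge\ell(\la^p)$.

Let $0<\beta<\dim_2\mu_{\la^2}$. Apply Cauchy--Schwarz to the even and odd factors in \eqref{eq:ell}. Both resulting integrals have the form
\[
\int_0^1\prod_{k<N}\cos^2(t_k'+T\la^{2k}y)\,dy,\qquad T\asymp\la^{-2N}\asymp\la^{-L}.
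\]
Let $Y=X_\om(\la^2)-X_{\om'}(\la^2)$ with $\om,\om'$ independent. Write $\cos^2x=\E e^{i(\om_k-\om_k')x}$ and integrate in $y$. The digits with $k\ge N$ change $Y$ by $O(1/T)$, so the integral is
\[
\lesssim\E(1+T|Y|)^{-1}\lesssim\sum_{j\ge0}2^{-j}(2^j/T)^\beta\lesssim\la^{\beta L}.
\]

(ii) The mean over $t$ of the integral in \eqref{eq:ell} is $(2/\pi)^L$, which gives the upper bound. For the limit, choose a trigonometric polynomial $\sum_{|k|\le N}c_ke^{ikx}\ge|\cos x|$ with $c_0\le2/\pi+\eps$, and let $A=\sum|c_k|$. Suppose $\la<1/(2N+1)$ and $\la A<c_0$. A frequency $\sum_jk_j\la^{-j}$ with $|k_j|\le N$, whose last nonzero coefficient has index $j$, has modulus at least $\la^{-j}/2$. Hence the integral is at most
\[
c_0^L+\sum_{j<L}4\la^jA^{j+1}c_0^{L-1-j}\lesssim c_0^L.\qedhere
\]
\end{proof}

It is convenient to keep the factors away from zero. For $\delta\in(0,1)$ put
\[
f(x)=\max(|\cos x|,\delta),\qquad \Pi_L(t,y)=\prod_{j=0}^{L-1}f(t_j+\la^{-j}y).
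\]
Since $|\cos(x+y)|\le|\cos x|+|y|e^{|y|}$, we have
\begin{equation}\label{eq:loglip}
\max(|\cos(x+y)|,\delta)\le e^{2|y|/\delta}f(x)\qquad(x\in\R,\ y\in\mathbb C).
\end{equation}

\begin{lm}\label{lem:delta}
If $0<\beta<\ell(\la)$ and $\delta$ is small enough, then
\[
\sup_t\int_0^1\Pi_L(t,y)\,dy\lesssim\la^{\beta L},\qquad \sup_x\mu_\la([x-r,x+r])\lesssim r^\beta .
\]
\end{lm}

\begin{proof}
Use $f(x)\le(1+\delta)|\cos x|+\delta|\cos(x-\pi/2)|$ and expand the product. The first supremum is then at most $(1+2\delta)^L$ times the one in \eqref{eq:ell}. The second bound follows from the first and the standard inequality $\mu_\la([x-r,x+r])\lesssim\int_0^1|\hat\mu_\la(y/r)|\,dy$, with $r=\la^{L-1}$.
\end{proof}

\subsection{One block with a typical dilation}\label{sub:block}
We now replace Lebesgue measure in Lemma \ref{lem:delta} by a dilate of $\mu_\la$. Put
\[
Z_L(\la,\theta)=\sup_{t\in\R^L}\E\,\Pi_L\big(t,\theta X_\om(\la)\big).
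\]
For fixed $L$ this is a continuous function of $(\la,\theta)$.

\begin{prop}\label{prop:block}
With $\la,\beta,\delta$ as in Lemma \ref{lem:delta}, for almost every $\theta\in\R$ we have
\[
\limsup_{L\to\infty}Z_L(\la,\theta)^{1/L}\le\la^\beta .
\]
\end{prop}

\begin{proof}
Restrict $\theta$ to a bounded interval and fix an integer $q\ge2$. Implied constants do not depend on $\theta$ or on the block lengths. We omit the argument $\la$ from $X_\om$ and $X_w$. Give $\T=\R/\pi\Z$ its Haar probability measure, and set
\[
F_L^\theta(t)=\E\,\Pi_L(t,\theta X_\om),\qquad N_L(\theta)=\|F_L^\theta\|_{L^q(\T^L)},\qquad t\oplus y=(t_j+\la^{-j}y)_j .
\]

\emph{Step 1: submultiplicativity.} By \eqref{eq:loglip},
\begin{equation}\label{eq:stable}
\Pi_L(t,y)\asymp\Pi_L(t,y')\qquad\text{if }|y-y'|\lesssim\la^L.
\end{equation}
Let $\E_w$ denote the average over words of length $L$. Then $F_L^\theta(t)\asymp\E_w\Pi_L(t,\theta X_w)$. Since $X_{w\om}=X_w+\la^LX_\om$, we also have
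\begin{equation}\label{eq:split}
F^\theta_{L+L'}(t,t')\asymp\E_w\big[\Pi_L(t,\theta X_w)\,F^\theta_{L'}(t'\oplus\theta\la^{-L}X_w)\big].
\end{equation}
Minkowski's inequality in $t'$ gives $N_{L+L'}\lesssim N_LN_{L'}$. So $\kappa(\theta)=\lim_L N_L(\theta)^{1/L}$ exists and lies in $[\delta,1]$.

Changing each $t_j$ by at most $\delta/q$ changes $F_L^\theta$ by a factor at most $e^{2L/q}$. Therefore $Z_L(\la,\theta)\le(e^2\pi q/(2\delta))^{L/q}N_L(\theta)$. As $q$ is arbitrary, it suffices to prove
\begin{equation}\label{eq:kappa}
\kappa(\theta)\le\kappa_0:=\la^{\beta(1-1/q)}\qquad\text{for a.e. }\theta .
\end{equation}

\emph{Step 2: a gain from perturbing $\theta$.} Let $\eta=\beta/(4q)$ and $k=\lfloor\eta L\rfloor$. Fix $\theta_0$ and abbreviate $N_j=N_j(\theta_0)$, $F=F_L^{\theta_0}$ and $P_w(t)=\Pi_L(t,\theta_0X_w)$. We claim that
\begin{equation}\label{eq:gain}
\int_{-1}^1N_{2L}(\theta_0+\la^Lu)^q\,du\lesssim N_L^{2q}\Big(\la^{\eta L}+\frac{\la^{(\beta-2\eta)L}}{N_L}+\frac{\kappa_0^kN_{L-k}}{N_L}\Big).
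\end{equation}
Take $L'=L$ and $\theta=\theta_0+\la^Lu$ in \eqref{eq:split}. By \eqref{eq:stable}, we may replace $\theta$ by $\theta_0$ everywhere except in the translation of $t'$. Apply Jensen's inequality with exponent $q/2$ and weights $P_w$, then square. This bounds the left side of \eqref{eq:gain} by a constant times
\begin{equation}\label{eq:pairs}
\int_{\T^L}F(t)^{q-2}\,\E_{w,w'}\big[P_w(t)P_{w'}(t)\,\Gamma(X_w-X_{w'})\big]\,dt,
\end{equation}
where
\[
\Gamma(\Delta)=\int_{-1}^1\int_{\T^L}F(t')^{q/2}F\big(t'\oplus(\theta_0\la^{-L}+u)\Delta\big)^{q/2}\,dt'\,du\le2N_L^q .
\]

First suppose $\la^k\le|\Delta|\lesssim1$, and put $H=\la^{\eta L}N_L$. The part of $\Gamma(\Delta)$ where one of the two values of $F$ is at most $H$ is $\lesssim H^{q/2}N_L^{q/2}\le\la^{\eta L}N_L^q$. For the remaining part, Lemma \ref{lem:delta} and Markov's inequality give, uniformly in $t'$,
\[
\Leb\{u\in[-1,1]:F(t'\oplus u\Delta)>H\}\lesssim\frac{\la^{\beta L}}{|\Delta|H}\le\frac{\la^{(\beta-2\eta)L}}{N_L}.
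\]
By $xy\le x^2+y^2$ and translation invariance, that part is at most a constant times $N_L^q$ times this bound. So the pairs with $|X_w-X_{w'}|\ge\la^k$ account for the first two terms of \eqref{eq:gain}.

For the other pairs, partition $\R$ into intervals $V$ of length $\la^k$, and let $F_V=\E_w[\one_V(X_w)P_w]$. Then
\[
\E_{w,w'}\big[P_wP_{w'}\one_{\{|X_w-X_{w'}|<\la^k\}}\big]\lesssim F\max_VF_V .
\]
If $X_w\in V$, then $X_{w|k}$ is within $O(\la^k)$ of $V$. Bound the first $k$ factors of $P_w$ by $1$, average over the last $L-k$ digits, and apply Minkowski's inequality. This gives $\|F_V\|_q\lesssim\mu_\la(V^*)N_{L-k}$, where $V^*$ is an $O(\la^k)$-neighborhood of $V$. By Lemma \ref{lem:delta},
\[
\Big\|\max_VF_V\Big\|_q\lesssim N_{L-k}\Big(\sum_V\mu_\la(V^*)^q\Big)^{1/q}\lesssim\kappa_0^kN_{L-k}.
\]
By H\"older's inequality these pairs contribute $\lesssim N_L^{2q-1}\kappa_0^kN_{L-k}$ to \eqref{eq:pairs}. This proves \eqref{eq:gain}.

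\emph{Step 3: conclusion.} Suppose \eqref{eq:kappa} fails, and pick $\kappa_1>\kappa_0$ in the essential range of $\kappa$. For each $\eps>0$ there are a set $\Theta$ of positive measure and an $L_0$ such that
\[
e^{-\eps L}\kappa_1^L\le N_L(\theta)\le e^{\eps L}\kappa_1^L\qquad(\theta\in\Theta,\ L\ge L_0).
\]
By pigeonholing, for every $L$ there is $\theta_0\in\Theta$ such that $\theta_0+\la^Lu\in\Theta$ for a set of $u\in[-1,1]$ of measure $\gtrsim\Leb\Theta$. Since $\kappa_1>\la^{\beta-4\eta}$, inequality \eqref{eq:gain} yields, for large $L$,
\[
\Leb\Theta\lesssim e^{(4q+2)\eps L}\big(\la^{\eta L}+(\kappa_0/\kappa_1)^{\eta L}\big).
\]
For small $\eps$ the right side tends to zero, a contradiction.
\end{proof}

\subsection{Drifting dilations}\label{sub:drift}
A slowly moving dilation spends little time in the exceptional set of Proposition \ref{prop:block}. This gives the following estimate.

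\begin{prop}\label{prop:drift}
Let $\la_0\in(0,1)$ and $0<\beta<\ell(\la_0)$. There is $\delta\in(0,1)$ such that, for all $K\ge1$ and $\eps>0$, one can find a neighborhood $J$ of $\la_0$ and an $n_0$ with the following property.

Let $\la\in J$, $n\ge n_0$ and $0\le M\le Kn$. Let $\theta_j=\theta_0+j\tau$, where $1/(Kn)\le|\tau|\le K/n$ and $|\theta_j|\le K$ for $0\le j<M$. Suppose that the continuous functions $u_0,\dots,u_{M-1}:\Omega\to\R$ satisfy
\begin{equation}\label{eq:hyp}
\big|u_j(\om)-u_j(\om')-\theta_j\la^{-j}\big(X_\om(\la)-X_{\om'}(\la)\big)\big|\le\frac Kn(1+|i-j|)\la^{i-j}
\end{equation}
whenever $0\le i\le M$ and $\om|i=\om'|i$. Then
\[
\E\prod_{j<M}f(u_j)\le e^{\eps n}\la^{\beta M}.
\]
\end{prop}

\begin{proof}
Take $\delta$ from Lemma \ref{lem:delta} at $\la_0$, for an exponent in $(\beta,\ell(\la_0))$. Let $\eps_1>0$. By Proposition \ref{prop:block} we can fix $L\ge1/\eps_1$ such that
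\[
\mathcal B=\{\theta:|\theta|\le K+1,\ Z_L(\la_0,\theta)>\la_0^{\beta L}\}
\]
has measure at most $\eps_1$. Below, $n$ is large in terms of $L$, and $C\ge1$ denotes constants depending only on $\la_0,\delta,K$.

For each multiple $i$ of $L$ with $i+L\le M$, put $G_i=\prod_{i\le j<i+L}f(u_j)$. Let $G_i^*(\om)$ be the supremum of $G_i$ on the cylinder of $\om|(i+L)$. On this cylinder $u_j$ oscillates by at most $C\la^{i+L-j}$, by \eqref{eq:hyp}. Hence $G_i^*\le CG_i$ by \eqref{eq:loglip}.

Next fix a word $w$ of length $i$. By \eqref{eq:hyp} there are numbers $t_l$, depending on $w$, such that
\[
|u_{i+l}(w\om)-t_l-\theta_i\la^{-l}X_\om(\la)|\le CL\la^{-L}/n\qquad(0\le l<L).
\]
For large $n$ these errors add up to at most $1$. Thus the conditional expectation of $G_i^*$, given the first $i$ digits, is at most $CZ_L(\la,\theta_i)$. Since $G_i^*$ depends only on the first $i+L$ digits, successive conditioning gives
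\[
\E\prod_{j<M}f(u_j)\le\prod_iCZ_L(\la,\theta_i).
\]

Let $\la$ be close to $\la_0$ and $n$ large. If $Z_L(\la,\theta_i)>2\la^{\beta L}$, then by uniform continuity the interval of length $L|\tau|$ centered at $\theta_i$ lies in $\mathcal B$. These intervals have disjoint interiors, so this happens for at most $\eps_1Kn/L$ values of $i$. For those we use $Z_L\le1$. The product is therefore at most
\[
(2C)^{\eps_1Kn}\la^{\beta(M-L-\eps_1Kn)}.
\]
This is at most $e^{\eps n}\la^{\beta M}$ when $\eps_1$ is small and $n$ is large.
\end{proof}

\section{Absolute Continuity from a Smoothing Estimate}\label{sec:ac}

Theorem \ref{thm:main} will follow from a bound at a single frequency scale.

\begin{prop}\label{prop:smooth}
Let $\la_0\in(0,1)$ and $0<\gamma<\ell(\la_0)/2$. There is an interval $J$ with $\la_0$ in its interior such that, for all $R\ge1$ and $F\in L^2([R,2R])$,
\[
\Big\|\int_R^{2R}F(\xi)\,\partial_\la\hat\mu_\la(\xi)\,d\xi\Big\|_{L^2(J)}\lesssim R^{1-\gamma}\|F\|_2 .
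\]
\end{prop}

We set up the decomposition in \S\ref{sub:cells} and reduce to a row sum and a column sum in \S\ref{sub:schur}. These are estimated in \S\ref{sub:row} and \S\ref{sub:col}.

\subsection{Cells and slopes}\label{sub:cells}
Fix $\beta\in(2\gamma,\ell(\la_0))$ and take $\delta$ from Proposition \ref{prop:drift}. In every application of that proposition below, $K$ depends only on $\la_0$. Fix such a $K$, then a small $\eps>0$, and then a short compact interval $J$ as in the proposition.

We may assume that $R$ is large. Put
\[
n=\lceil\log R\rceil,\qquad r=R^{-1/2}.
\]
We write $A\lessapprox B$ for $A\lesssim R^{C\eps}B$ with an absolute constant $C$. This absorbs powers of $n$.

We will use the following identity. If $\om|i=\om'|i$, then for all $p,j\ge0$,
\begin{equation}\label{eq:drift}
\sum_{k\ge0}(p+k)\la^k(\om_k-\om'_k)=(p+j)\big(X_\om(\la)-X_{\om'}(\la)\big)+O\big((1+|i-j|)\la^i\big).
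\end{equation}

\begin{lm}\label{lem:ball}
For $\la\in J$, $x\in\R$ and $1/R\le t\le1$,
\[
\PP(|X_\om(\la)-x|\le t)+\PP(|X'_\om(\la)-x|\le t)\lessapprox t^\beta .
\]
\end{lm}

\begin{proof}
Choose $M$ with $\la^M\asymp t$. For the first event take $u_j=(j/n)\la^{-j}(X_\om(\la)-x)$ and $\theta_j=j/n$. For the second take $u_j=n^{-1}\la^{-j}(X'_\om(\la)-x)$ and $\theta_j=j/(\la n)$. Condition \eqref{eq:hyp} is trivial in the first case and follows from \eqref{eq:drift} in the second. On the respective event $\sum_j|u_j|\lesssim1$, so $\prod_jf(u_j)\gtrsim1$. Now apply Proposition \ref{prop:drift}.
\end{proof}

Split $J$ into $O(n)$ intervals of length at most $1/n$. It suffices to work on one of them, $J_*$, with left endpoint $\la_*$. Then $\la^k\asymp\la_*^k$ for $\la\in J_*$ and $0\le k\lesssim n$. Partition $J_*$ into intervals $I$ of length $r$, with left endpoints $\la_I$. In this and later partitions the last interval may be shorter.

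The slope $X_\om'(\la)$ can be small, so we sort the sequences by its size. Let $\sigma$ range over the $O(n)$ numbers $1,\frac12,\frac14,\dots$ that are at least $n^2r$, and let $\sigma_0$ be the smallest. Let $m(\sigma)$ be the least integer with
\[
\la_*^{m(\sigma)}\le\sigma r/n .
\]
Put $B=\max_J(1-\la)^{-2}$. For $\sigma>\sigma_0$ define
\[
\Omega_{I,\sigma}=\{\om:B\sigma/2<|X'_{\om|m(1)}(\la_I)|\le B\sigma\},
\]
and for $\sigma=\sigma_0$ omit the lower bound. For each $I$ these sets partition $\Omega$. The digits from $m(1)$ on change the slope by $O(r)$. Hence on $\Omega_{I,\sigma}$ we have $|X_\om'(\la_I)|\lesssim\sigma$, and $|X_\om'(\la_I)|\asymp\sigma$ if $\sigma>\sigma_0$.

Membership in $\Omega_{I,\sigma}$ depends only on the first $m(1)\le m(\sigma)$ digits. Averaging over the digits from $m(\sigma)$ on gives, for $\la\in I$,
\begin{equation}\label{eq:classes}
\hat\mu_\la(\xi)=\sum_\sigma\E\big[\one_{\Omega_{I,\sigma}}(\om)\,G_{\om,\sigma}(\la,\xi)\big],\qquad
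G_{\om,\sigma}(\la,\xi)=e^{i\xi X_{\om|m(\sigma)}(\la)}\prod_{l\ge m(\sigma)}\cos(\la^l\xi).
\end{equation}
From now on fix $\sigma$, and write $m=m(\sigma)$, $\Omega_I=\Omega_{I,\sigma}$ and $G_\om=G_{\om,\sigma}$. Put
\[
b=\frac1{\sigma r},\qquad W(\la,\xi)=\prod_{l\ge m}f(\la^l\xi).
\]
Note that $b\le R/n^2$. Partition $[R,2R]$ into intervals $\Xi$ of length $b$, with left endpoints $\xi_\Xi$, and let $W_{I\Xi}=W(\la_I,\xi_\Xi)$.

For complex $z,\zeta$ with $|z-\la_I|\lesssim r$ and $|\zeta-\xi_\Xi|\lesssim b$, we have
\[
\sum_{l\ge m}|z^l\zeta-\la_I^l\xi_\Xi|\lesssim\la_*^m(nRr+b)\lesssim1 .
\]
By \eqref{eq:loglip}, at such points
\begin{equation}\label{eq:W}
\prod_{l\ge m}|\cos(z^l\zeta)|\lesssim W_{I\Xi},\qquad\text{and}\qquad W(z,\zeta)\asymp W_{I\Xi}\ \text{ if $z,\zeta$ are real}.
\end{equation}

\subsection{Reduction to row and column sums}\label{sub:schur}
Define
\begin{align*}
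\mathcal R&=\sup_{I,\ \eta\in\R}\ \sum_\Xi W_{I\Xi}\,\PP\big(\om\in\Omega_I,\ |\xi_\Xi X'_\om(\la_I)-\eta|\le1/r\big),\\
\mathcal C&=\sup_{\Xi,\ x\in\R}\ \sum_I W_{I\Xi}\,\PP\big(\om\in\Omega_I,\ |X_\om(\la_I)-x|\le1/b\big).
\end{align*}
For $\la\in I$ let $S_\sigma F(\la)=\int F(\xi)\,\E[\one_{\Omega_I}\partial_\la G_\om(\la,\xi)]\,d\xi$.

\begin{lm}\label{lem:schur}
$\|S_\sigma F\|_{L^2(J_*)}\lesssim R\,(\sigma\mathcal R\mathcal C)^{1/2}\|F\|_2$.
\end{lm}

\begin{proof}
Let $\om\in\Omega_I$, and work on the bidisc $|z-\la_I|\le4r$, $|\zeta-\xi_\Xi|\le4b$. There $\Delta=X_{\om|m}-X_\om$ satisfies $|\Delta|+|\Delta'|\lesssim\sigma r$. Since $Rr^2=b\sigma r=1$, Taylor's formula gives
\[
\zeta X_{\om|m}(z)=\Phi(z,\zeta)+\xi_\Xi\Delta(\la_I)+O(1),\qquad \Phi(z,\zeta):=\zeta X_\om(\la_I)+\xi_\Xi X'_\om(\la_I)(z-\la_I).
\]
The constant $\xi_\Xi\Delta(\la_I)$ is real. So by \eqref{eq:W}, the holomorphic function $e^{-i\Phi}G_\om$ is $O(W_{I\Xi})$ on the bidisc.

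We have $|\partial_z\Phi|+1/r\lesssim\sigma R$. Cauchy's estimates therefore give $e^{-i\Phi}\partial_zG_\om=O(\sigma RW_{I\Xi})$ on the bidisc with half the radii. Expanding in a power series, on $I\times\Xi$ we obtain
\[
\partial_\la G_\om=e^{i\Phi}\sum_{p,q\ge0}c_{pq}\Big(\frac{\la-\la_I}r\Big)^p\Big(\frac{\xi-\xi_\Xi}b\Big)^q,\qquad|c_{pq}|\lesssim2^{-p-q}\sigma RW_{I\Xi}.
\]
For $g\in L^2(J_*)$ set
\[
g_{I,p}(\eta)=\int_Ig(\la)\Big(\frac{\la-\la_I}r\Big)^pe^{i\eta\la}d\la,\qquad
F_{\Xi,q}(x)=\int_\Xi F(\xi)\Big(\frac{\xi-\xi_\Xi}b\Big)^qe^{ix\xi}d\xi .
\]
Then
\begin{equation}\label{eq:bilinear}
\Big|\int_{J_*}g\,S_\sigma F\Big|\lesssim\sigma R\sum_{p,q}2^{-p-q}\sum_{I,\Xi}W_{I\Xi}\,\E\Big[\one_{\Omega_I}\big|g_{I,p}(\xi_\Xi X_\om'(\la_I))\big|\,\big|F_{\Xi,q}(X_\om(\la_I))\big|\Big].
\end{equation}

We recall the large sieve inequality. If $u\in L^2$ is supported in an interval of length $a$, and $\nu$ is a positive measure, then
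\[
\int|\hat u|^2d\nu\lesssim a\,\|u\|_2^2\,\sup_x\nu([x-1/a,x+1/a]).
\]
It follows from the pointwise bound $|\hat u(x)|^2\lesssim a\int|\hat u(y)|^2(1+a|x-y|)^{-2}dy$.

Apply Cauchy--Schwarz to the sum over $I,\Xi$ and the expectation in \eqref{eq:bilinear}. Then apply the large sieve inequality to each $g_{I,p}$ and each $F_{\Xi,q}$. This bounds \eqref{eq:bilinear} by a constant times $\sigma R\,(r\mathcal R)^{1/2}(b\,\mathcal C)^{1/2}\|g\|_2\|F\|_2$. Finally, $rb=1/\sigma$.
\end{proof}

\subsection{The row sum}\label{sub:row}

\begin{lm}\label{lem:row}
$\mathcal R\lessapprox r^\beta$.
\end{lm}

\begin{proof}
If $\sigma=\sigma_0$, there are $O(n^2)$ intervals $\Xi$, and $\PP(\Omega_I)\lessapprox r^\beta$ by Lemma \ref{lem:ball}. So let $\sigma>\sigma_0$. Fix $I$ and $\eta$, and write $\la=\la_I$.

The sum vanishes unless $|\eta|\asymp\sigma R$. For a given $\om\in\Omega_I$ only $O(1)$ intervals $\Xi$ contribute, and they satisfy $|\xi_\Xi-\eta/X'_\om(\la)|\lesssim b$. By \eqref{eq:W}, the sum is
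\begin{equation}\label{eq:rowsum}
\lesssim\E\big[\one_{\Omega_I}W(\la,\eta/X'_\om(\la))\big].
\end{equation}

Let $p$ be the least integer with $\la^p\le\sigma/n^2$. Call a word $w$ of length $p$ \emph{active} if its cylinder meets $\Omega_I$. For an active word, $v=X'_w(\la)$ satisfies $|v|\asymp\sigma$, and
\[
X'_{w\om}(\la)=v\,(1+O(1/n))\qquad\text{for all }\om .
\]
By Lemma \ref{lem:ball}, the active cylinders have total probability $\lessapprox\sigma^\beta$.

Fix an active $w$. Choose the integer $q$ so that $c=-n\la^{p+q-1}\eta/v^2$ satisfies $\la<|c|\le1$. Then $\la^q\asymp n/R$. With $M=\max(0,q-m+1)$ we get $\la^M\lesssim n^2r/\sigma$. For $0\le j<M$ put
\[
u_j(\om)=\la^{q-j}\eta/X'_{w\om}(\la).
\]
Then $W(\la,\eta/X'_{w\om}(\la))\le\prod_{j<M}f(u_j(\om))$, and
\[
u_j(\om)-u_j(\om')=\frac cn\,\la^{-j}\,(1+O(1/n))\sum_{k\ge0}(p+k)\la^k(\om_k-\om_k').
\]
By \eqref{eq:drift}, condition \eqref{eq:hyp} holds with $\theta_j=c(p+j)/n$. Proposition \ref{prop:drift} shows that the mean of $W$ over the cylinder is $\lessapprox(r/\sigma)^\beta$. Hence \eqref{eq:rowsum} is $\lessapprox\sigma^\beta(r/\sigma)^\beta=r^\beta$.
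\end{proof}

\subsection{The column sum}\label{sub:col}

\begin{lm}\label{lem:col}
$\mathcal C\lessapprox r^\beta/\sigma$.
\end{lm}

\begin{proof}
There are $O(1/r)$ intervals $I$. If $\sigma=\sigma_0$, Lemma \ref{lem:ball} therefore gives $\mathcal C\lessapprox r^{-1}(\sigma_0r)^\beta\lessapprox r^\beta/\sigma_0$. So let $\sigma>\sigma_0$, and fix $\xi=\xi_\Xi$ and $x$.

Partition $J_*$ into $O(n/\sigma)$ intervals $Q$ of length $\sigma/n^2\ge r$. It suffices to show that the terms with $\la_I\in Q$ add up to $\lessapprox r^\beta$. Let $\la$ be the left endpoint of $Q$. Say that $(\om,I)$ \emph{contributes} if $\la_I\in Q$, $\om\in\Omega_I$ and $|X_\om(\la_I)-x|\le\sigma r$.

Let $p$ be the least integer with $\la^p\le\sigma^2/n^2$. Call a word $w$ of length $p$ \emph{active} if some pair $(w\om,I)$ contributes. For an active word, $v=X_w'(\la)$ satisfies $|v|\asymp\sigma$, and for all $\om$,
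\begin{equation}\label{eq:active}
|X_{w\om}(\la)-x|\lesssim\frac{\sigma^2}{n^2},\qquad X'_{w\om}(y)=v\,(1+O(1/n))\quad\text{when }|y-\la|\lesssim\frac\sigma{n^2}.
\end{equation}
By Lemma \ref{lem:ball}, the active cylinders have total probability $\lessapprox\sigma^{2\beta}$.

Fix an active $w$ and a large constant $C_1$. By \eqref{eq:active}, the equation $X_{w\om}(y)=x$ has a unique solution $y(\om)$ with $|y(\om)-\la|\le C_1\sigma/n^2$. If $(w\om,I)$ contributes, then $|\la_I-y(\om)|\lesssim r$. So for each $\om$ only $O(1)$ intervals $I$ contribute, and for them $W_{I\Xi}\lesssim W(y(\om),\xi)$ by \eqref{eq:W}. It remains to prove
\begin{equation}\label{eq:colgoal}
\E\,W(y(\om),\xi)\lessapprox(r/\sigma^2)^\beta .
\end{equation}

Let $\om|i=\om'|i$ with $i\lesssim n$, and write $y=y(\om)$, $y'=y(\om')$. Since $X_{w\om}(y)=X_{w\om'}(y')$,
\[
X_{w\om'}(y)-X_{w\om'}(y')=-y^p\big(X_\om(y)-X_{\om'}(y)\big).
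\]
Within $O(n^{-2})$ of $\la$, powers with exponent $O(n)$ vary by a factor $1+O(1/n)$, and $X_\om-X_{\om'}$ has derivative $O(n\la^i)$. The mean value theorem and \eqref{eq:active} give
\[
y-y'=-\frac{\la^p}v\big(X_\om(\la)-X_{\om'}(\la)+O(\la^i/n)\big).
\]

Choose the integer $q$ so that $c=-n\xi\la^{p+q-1}/v$ satisfies $\la<|c|\le1$. Then $\la^q\asymp n/(\sigma R)$. With $M=\max(0,q-m+1)$ we get $\la^M\lesssim n^2r/\sigma^2$. Put $u_j(\om)=\xi\,y(\om)^{q-j}$ for $0\le j<M$. Then $W(y(\om),\xi)\le\prod_{j<M}f(u_j(\om))$. By the mean value theorem again,
\[
u_j(\om)-u_j(\om')=\frac{c(q-j)}n\,\la^{-j}\big(X_\om(\la)-X_{\om'}(\la)+O(\la^i/n)\big).
\]
Thus \eqref{eq:hyp} holds with $\theta_j=c(q-j)/n$, and Proposition \ref{prop:drift} gives \eqref{eq:colgoal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Lemmas \ref{lem:schur}--\ref{lem:col} give $\|S_\sigma F\|_{L^2(J_*)}\lessapprox R^{1-\beta/2}\|F\|_2$. Sum over $\sigma$ using \eqref{eq:classes}, and then over the intervals $J_*$. For small $\eps$ this proves Proposition \ref{prop:smooth}.

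Now suppose $\alpha+\ell(\la_0)/2>1$. Choose $s<\alpha$ and $\gamma<\ell(\la_0)/2$ with $s+\gamma>1$. Then $s>1/2$, because $\ell\le1$. Multiplying $\phi$ by a suitable smooth cutoff does not change $h_\phi$ near $\la_0$, so we may assume $\phi\in H^s$. In particular $\hat\phi\in L^1$.

Decompose $\hat\phi$ over $\{|\xi|<1\}$ and the sets $\{R\le|\xi|<2R\}$, $R=1,2,4,\dots$. This writes $h_\phi=h_0+\sum_Rh_R$ as a uniformly convergent series of smooth functions. Since $\hat\mu_\la$ is even, Proposition \ref{prop:smooth} gives
\[
\|h_R'\|_{L^2(J)}\lesssim R^{1-\gamma-s}\|\phi\|_{H^s}.
\]
This is summable, so $h_\phi\in H^1(J)$.

It remains to check the explicit conditions, using Lemma \ref{lem:ell}. For $\la\le2^{-1/2}$ we have $\ell(\la)\ge d(\la^2)=d(\la)/2$, which gives (a). If $\la>1/2$, some power $\la^p$ lies in $(1/2,2^{-1/2}]$. Then $\ell(\la)\ge\ell(\la^p)>1/2$, which gives (b). By \cite{So}, $\mu_{\la^2}$ has an $L^2$ density for a.e.\ $\la>2^{-1/2}$. Then $\ell(\la)=1$, which gives (c). The limit as $\la\to0$ is Lemma \ref{lem:ell}(ii). \qed

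\section{Differentiability at a Fixed Parameter}\label{sec:point}

This section proves Theorem \ref{thm:point}. For sufficiency, we show that regularity of $\mu_\la$ up to frequency $T$ persists when $\la$ moves by $1/T$. For necessity, we show that $\mu_\la$ is as regular as the measure $\rho_\la$ of \eqref{eq:rho}. We write
\[
D_{\la,t}=\frac{\mu_{\la+t}-\mu_\la}t,\qquad D_{\la,t}\phi=\int\phi\,dD_{\la,t}.
\]

\subsection{Littlewood--Paley estimates}
Fix a real even Schwartz function $\psi$ such that $\hat\psi$ is supported in $\{\frac12\le|\xi|\le2\}$ and $\int_0^\infty\hat\psi(\xi)^2\,d\xi/\xi=1$. Put $\psi_R(x)=R\psi(Rx)$. We use two standard facts about Besov spaces; see \cite{Tr}.

First, for $0<s<1$, a finite signed measure $\nu$ has a density in $W^{s,1}=B^s_{1,1}$ if and only if
\begin{equation}\label{eq:besov}
\int_0^\infty R^s\|\psi_R*\nu\|_1\frac{dR}R<\infty .
\end{equation}
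Second, for $\phi\in C^\alpha$ and $R_0\ge1$,
\begin{equation}\label{eq:LP}
\phi=\phi_{R_0}+\int_{R_0}^\infty\psi_R*\psi_R*\phi\,\frac{dR}R,\qquad\|\psi_R*\phi\|_\infty\lesssim R^{-\alpha}\|\phi\|_{C^\alpha},
\end{equation}
where $\phi_{R_0}$ is smooth and $\|\phi_{R_0}'\|_\infty\lesssim R_0\|\phi\|_\infty$.

Let $a(\la,R)=\|\psi_R*\mu_\la\|_1$. The first inequality below is an $L^1$ analogue of the computation in \cite[Lemma 2.1]{Fu}.

\begin{lm}\label{lem:LP}
Let $v:(0,\infty)\to(0,\infty)$ satisfy $v(tR)\le t^{-\alpha/2}v(R)$ for $t\ge1$, and put $N_T(\la)=\int_0^Tv(R)a(\la,R)\,dR$. Then, uniformly in $T>0$ and locally uniformly in $\la$,
\begin{align}
\int_0^Tv(R)\,\|\partial_\la(\psi_R*\mu_\la)\|_1\frac{dR}R&\lesssim N_T(\la),\label{eq:low}\\
\int_T^\infty v(R)\,a(\la,R)\frac{dR}R&\lesssim\frac{N_T(\la)}T.\label{eq:high}
\end{align}
\end{lm}

\begin{proof}
Conditionally on $\om_0,\dots,\om_k$, the law of $X_\om(\la)$ is a translate of $\mu_\la$ scaled by $\la^{k+1}$. Its convolution with $\psi_R$ has $L^1$ norm $a(\la,\la^{k+1}R)$. We have $\partial_\la(\psi_R*\mu_\la)=-(\psi_R*\rho_\la)'$ and $X'_\om=\sum_kk\om_k\la^{k-1}$. So Bernstein's inequality gives
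\[
\|\partial_\la(\psi_R*\mu_\la)\|_1\lesssim R\sum_{k\ge1}k\la^{k-1}a(\la,\la^{k+1}R).
\]
After a change of variables in each term, the left side of \eqref{eq:low} is $\lesssim\sum_kk\la^{k\alpha/2}N_T(\la)$.

Conditioning on $\om_0$ alone gives $a(\la,R)\le a(\la,\la R)$. Hence the left side of \eqref{eq:high} equals
\[
\sum_{k\ge1}\int_{\la T}^Tv(\la^{-k}R)\,a(\la,\la^{-k}R)\frac{dR}R\le\sum_{k\ge1}\la^{k\alpha/2}\,\frac{N_T(\la)}{\la T}.\qedhere
\]
\end{proof}

\subsection{Sufficiency}
Suppose $\mu_\la$ has a density in $W^{1-\alpha,1}$. By \eqref{eq:besov}, $\int_0^\infty R^{-\alpha}a(\la,R)\,dR<\infty$. Choose a nondecreasing function $g\ge1$, tending to infinity, such that the integral stays finite when $g(R)$ is inserted. Replacing $g(R)$ by $\inf_{t\ge1}t^{\alpha/2}g(R/t)$, we may assume $g(tR)\le t^{\alpha/2}g(R)$ for $t\ge1$. Then Lemma \ref{lem:LP} applies to $v(R)=R^{-\alpha}g(R)$, and $\sup_TN_T(\la)<\infty$.

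Let $t$ be small and $T=1/|t|$. By \eqref{eq:low}, $N_T$ is locally Lipschitz and $|N_T'|\lesssim TN_T$ a.e. Gronwall's inequality shows that $N_T\lesssim1$ between $\la$ and $\la+t$, uniformly in $t$. Now use \eqref{eq:low} for $R\le T$, and \eqref{eq:high} at both $\la$ and $\la+t$ for $R>T$. We obtain
\[
\int_0^\infty R^{-\alpha}g(R)\,\|\psi_R*D_{\la,t}\|_1\frac{dR}R\lesssim1 .
\]
By \eqref{eq:LP}, it follows that $|D_{\la,t}\phi-D_{\la,t}\phi_{R_0}|\lesssim\|\phi\|_{C^\alpha}/g(R_0)$, uniformly in $t$. For each $R_0$, the quantity $D_{\la,t}\phi_{R_0}$ converges as $t\to0$ by \eqref{eq:rho}. Since $g(R_0)\to\infty$, so does $D_{\la,t}\phi$.

In the Lipschitz case, absolute continuity of $\mu_\la$ implies that $\phi$ is differentiable at $X_\om(\la)$ almost surely. Dominated convergence then applies.

\subsection{Transfer of regularity}

\begin{lm}\label{lem:transfer}
Let $\mathcal X$ be a vector space of distributions on $\R$, invariant under invertible affine changes of variable and under multiplication by $C_c^\infty$ functions. If $\rho_\la\in\mathcal X$, then $\mu_\la\in\mathcal X$.
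\end{lm}

\begin{proof}
We drop the subscript $\la$. Let $S$ be push-forward by $x\mapsto\la x$, let $\tau_y$ be translation by $y$, and put $A=\frac12(\tau_1+\tau_{-1})S$. If $\tilde X$ is the series for the shifted sequence, then $X=\om_0+\la\tilde X$ and $X'=\tilde X+\la\tilde X'$. Therefore
\[
\mu=A\mu,\qquad\rho=A(x\mu+\la\rho).
\]
It follows that $u=S(x\mu)$ satisfies $(\tau_1+\tau_{-1})u\in\mathcal X$. Taking an alternating sum of translates gives $u+(-1)^{N-1}\tau_{2N}u\in\mathcal X$ for every $N\ge1$. Since $u$ has compact support, we can take $N$ large and cut off to get $u\in\mathcal X$.

So $x\mu\in\mathcal X$. Hence $\mu$ and $S\mu$ are locally in $\mathcal X$ away from $0$. Near the point $1$, both terms on the right of $\tau_1S\mu=2\mu-\tau_{-1}S\mu$ are therefore locally in $\mathcal X$. Thus $S\mu$ and $\mu$ are locally in $\mathcal X$ near $0$ as well. A partition of unity finishes the proof.
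\end{proof}

\subsection{Necessity}
Suppose that $D_{\la,t}\phi$ converges as $t\to0$ for a nonmeagre set of $\phi$. By the Banach--Steinhaus theorem, the functionals $D_{\la,t}$ are uniformly bounded for small $t$. The set on which they converge is then a closed nonmeagre subspace, so it is the whole space.

In the H\"older case, \eqref{eq:rho} now gives $|\int\phi'\,d\rho_\la|\lesssim\|\phi\|_{C^\alpha}$ for smooth $\phi\in C^\alpha$. Let $\chi$ be the Schwartz function with $\chi'=\psi$, put $\chi_R(x)=R\chi(Rx)$, and take
\[
\phi=\int_1^TR^{-\alpha}\,\chi_R*\operatorname{sgn}(\psi_R*\rho_\la)\,\frac{dR}R .
\]
The convolution in the integrand is $O(1)$ and has derivative $O(R)$. Hence $\|\phi\|_{C^\alpha}\lesssim1$, uniformly in $T$. On the other hand,
\[
\int\phi'\,d\rho_\la=\int_1^TR^{1-\alpha}\|\psi_R*\rho_\la\|_1\frac{dR}R .
\]
So $\rho_\la\in W^{1-\alpha,1}$ by \eqref{eq:besov}, and $\mu_\la\in W^{1-\alpha,1}$ by Lemma \ref{lem:transfer}.

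In the Lipschitz case write $D_{\la,t}\phi=\int\phi'(x)k_t(x)\,dx$, where $k_t(x)=D_{\la,t}((x,\infty))$. The functions $k_t\in L^1$ are supported in a fixed interval, on which $\phi'$ can be any bounded measurable function. So $(k_{1/j})_j$ is weakly Cauchy in $L^1$. Since $L^1$ is weakly sequentially complete, this sequence has a weak limit in $L^1$. By \eqref{eq:rho} the limit is $\rho_\la$, and Lemma \ref{lem:transfer} gives $\mu_\la\in L^1$. This completes the proof of Theorem \ref{thm:point}. \qed

\section{Absolute Continuity near $\la=1$}\label{sec:near1}

We combine Lemma \ref{lem:LP} with the argument of Erd\H os \cite{Er} and Kahane \cite{Kah}; see also \cite[Section 6]{PSS}. We need that argument at a single scale, so we include it.

\begin{lm}\label{lem:EK}
For every $\eps>0$ there is $\kappa>0$ such that, for $R\ge2$,
\[
\Leb\Big\{\la\in[\tfrac14,\tfrac12]:\sup_{R/8\le\xi\le2R}|\hat\mu_\la(\xi)|>R^{-\kappa}\Big\}\lesssim R^{\eps-1}.
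\]
\end{lm}

\begin{proof}
Let $R$ be large, and suppose $|\hat\mu_\la(\xi)|>R^{-\kappa}$ with $\la,\xi$ in the stated ranges. Put $\theta=1/\la$ and write $\xi=\pi t\theta^N$ with $1\le t<\theta$, so that $N\asymp\log R$. Write $t\theta^k=K_k+e_k$ with $K_k\in\Z$ and $|e_k|\le1/2$. There is an absolute constant $C$ such that
\[
\Big|\theta-\frac{K_{k+1}}{K_k}\Big|\le\frac{C\max(|e_k|,|e_{k+1}|)}{K_k},\qquad
\Big|K_{k+2}-\frac{K_{k+1}^2}{K_k}\Big|\le C\max_{0\le j\le2}|e_{k+j}| .
\]
Given $K_k$ and $K_{k+1}$, there are thus $O(1)$ choices for $K_{k+2}$. There is at most one if the three errors are smaller than $1/(2C)$.

Since $\prod_{k\le N}|\cos\pi e_k|>R^{-\kappa}$, only $O(\kappa N)$ indices $k\le N$ have $|e_k|\ge1/(2C)$. Count the choices of $N$, of these indices, of $K_0$ and $K_1$, and of the undetermined $K_k$. For small $\kappa$ this gives $O(R^\eps)$ sequences $(K_0,\dots,K_N)$. Each of them determines $\theta$ to within $O(1/R)$.
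\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near1}]
Take $\eps=\alpha/2$ in Lemma \ref{lem:EK}, and let $p_0=\lceil3/(2\kappa)\rceil$. The intervals $J_p=[4^{-1/p},2^{-1/p}]$ with $p\ge p_0$ cover $[\la_\alpha,1)$, where $\la_\alpha=4^{-1/p_0}$. Fix such a $p$.

Apply Cauchy--Schwarz and Plancherel on a bounded neighborhood of the support of $\mu_\la$, and use the decay of $\psi$ elsewhere. For $\la\in J_p$ and $R\ge2$ this gives
\[
a(\la,R)\lesssim R^{1/2}\sup_{R/2\le\xi\le2R}|\hat\mu_\la(\xi)|+R^{-1}.
\]
We have $\hat\mu_\la(\xi)=\prod_{j<p}\hat\mu_{\la^p}(\la^j\xi)$. By Lemma \ref{lem:EK}, the supremum is therefore at most $R^{-3/2}$ outside a set of $\la\in J_p$ of measure $O(R^{\alpha/2-1})$. On that set we use $a\le\|\psi\|_1$. Hence
\[
\int_{J_p}a(\la,R)\,d\la\lesssim R^{\alpha/2-1},
\]
and $N(\la)=\int_0^\infty R^{-\alpha}a(\la,R)\,dR$ is integrable on $J_p$.

Now use \eqref{eq:LP} with $R_0=1$, and \eqref{eq:low} with $v(R)=R^{-\alpha}$ and $T\to\infty$. For $\la_1<\la_2$ in $J_p$ we get
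\[
|h_\phi(\la_2)-h_\phi(\la_1)|\lesssim\|\phi\|_{C^\alpha}\int_{\la_1}^{\la_2}(1+N(\la))\,d\la .
\]
So $h_\phi$ is absolutely continuous on $J_p$.
\end{proof}

\section{Proof of Generic a.e.\ Non-differentiability}\label{sec:nondiff}

We prove Theorem \ref{thm:nondiff} by adding a small random perturbation to a given observable and then applying Baire's theorem. For $H\in[\alpha,1)$ let
\[
U_H=\{\la\in(0,\tfrac12):H+\tfrac12d(\la)<1\}.
\]
Put $t_j=1/(j+6)$ for $j\ge1$. For $\la<1/2$, the measures $D_{\la,t_j}$ have total mass zero and are supported in $[-3,3]$.

\subsection{Gaussian observables}
Fix $H\in(\alpha,1)$. Let $B_H$ be fractional Brownian motion of index $H$, multiplied by a smooth cutoff equal to $1$ on $[-3,3]$. Then $B_H\in C^\alpha$ almost surely. By the spectral representation, $D_{\la,t_j}B_H$ is Gaussian with variance
\[
c_H\int|\hat D_{\la,t_j}(\xi)|^2|\xi|^{-1-2H}d\xi,\qquad c_H>0 .
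\]
By \eqref{eq:rho} and Fatou's lemma, the lower limit of these variances is at least
\[
c_H\int|\hat\rho_\la(\xi)|^2|\xi|^{1-2H}d\xi .
\]
We claim that this integral is infinite for $\la\in U_H$. Otherwise $\rho_\la$ lies in the $L^2$-Sobolev space of order $\frac12-H$, and so does $\mu_\la$ by Lemma \ref{lem:transfer}. This forces $d(\la)=\dim_2\mu_\la\ge\min(1,2-2H)$, contrary to $\la\in U_H$.

The variances therefore tend to infinity. So for any $\phi\in C^\alpha$, $c>0$ and $\la\in U_H$, almost surely
\begin{equation}\label{eq:blow}
\sup_j|D_{\la,t_j}(\phi+cB_H)|=\infty .
\end{equation}
By Fubini's theorem, for fixed $\phi$ it is almost surely true that \eqref{eq:blow} holds for all rational $c>0$ and a.e.\ $\la\in U_H$.

\subsection{Concluding the proof}
For $k\ge1$ let
\[
\mathcal G_k=\Big\{\phi\in C^\alpha:\ \Leb\big\{\la\in U_\alpha:\sup_j|D_{\la,t_j}\phi|\le k\big\}<1/k\Big\}.
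\]
Suppose $\phi_i\to\phi$. Any $\la$ that belongs to the inner set for infinitely many $\phi_i$ belongs to it for $\phi$. So the complement of $\mathcal G_k$ is closed, and $\mathcal G_k$ is open.

Choose $H>\alpha$ with $\Leb(U_\alpha\setminus U_H)<1/k$, and let $c\to0$ in \eqref{eq:blow}. This shows that $\mathcal G_k$ is dense. Thus $\bigcap_k\mathcal G_k$ is comeagre. Each of its elements has unbounded difference quotients along $t_j\to0$ at a.e.\ $\la\in U_\alpha$. This proves Theorem \ref{thm:nondiff}. \qed

\end{document}
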